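\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\title{Breakdown of Continuous Response in Uniformly Expanding Maps with Hierarchical Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear response presupposes that a small change of the bias causes a small change of the current. Here we prove that even this can fail for the hierarchical doubling map of Vijayan \emph{et al.}, for which a divergent mobility was proposed on heuristic grounds. For every hierarchy ratio $\epsilon<1/4$ and for most small amplitudes, the current is discontinuous at zero bias and at every bias in a set of positive Lebesgue measure. At these biases it is close to $1/2$, yet each of their neighborhoods contains a positive-measure set of biases where it is arbitrarily close to $0$. Along these sets the mobility diverges like the inverse of the bias increment, which is the fastest rate a bounded current allows. At all the biases compared, the invariant density exists, is unique and describes almost every orbit. The effect comes from a hierarchy of small traps that capture orbits faster than they release them.
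\end{abstract}

\maketitle

\section{Introduction}

Linear response theory relates a weak external force to the current it drives \cite{Kubo}, and it is rigorously established for smooth uniformly hyperbolic dynamics \cite{Ruelle}. Vijayan \emph{et al.} \cite{Source} recently proposed that it fails for a doubling map perturbed by steps at all dyadic scales. They argued that the current $J(F)$ is monotone in the bias $F$ and that $J(F)/F$ is unbounded as $F\to0$. Their argument is heuristic. It takes the invariant density from the theory of piecewise expanding maps, although the discontinuities are dense, and it adds contributions whose signs are not controlled. Moreover, $J(F)/F$ is unbounded whenever $J(0)\ne0$, even if $J$ is affine. The response of this model has therefore remained undetermined.

For expanding maps with finitely many branches, the typical failure of linear response is mild. Uniform exponential mixing on functions of bounded variation gives $|J(F)-J(F')|=O(|F-F'|\,|\ln|F-F'||)$ \cite{Keller,KHK}. Nonlinear and negative response occur in exactly solved lifted maps \cite{GK}, and nondifferentiability is well understood for unimodal ones \cite{Baladi,BS}. In transversal unimodal families the difference quotients obey a central limit theorem \cite{dLS} and a law of the iterated logarithm \cite{CP}. In all these results the mobility grows at most logarithmically.

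Stronger failures are known when a small interval becomes almost invariant. This mechanism is due to Keller \cite{Keller}, whose W-shaped maps have invariant measures converging to a point mass. It was developed in Refs.~\cite{BK,EM,LGBPE} and recently treated as a metastability problem by B\'alint and Kom\'alovics \cite{BalKom}. These works perturb a special map with finitely many branches and a periodic turning point. Discontinuity at a positive-measure set of parameters is known for the quadratic family \cite{Thunberg}, where the critical point allows attracting cycles.

In this Letter, we prove that the current of the hierarchical map is discontinuous at $F=0$ and on a set of biases of positive measure. The slope is $2$ almost everywhere, and the map is perturbed only by adding a constant. The hierarchy supplies traps of Keller's type at every scale, and we show that they control the invariant measure. The result holds for an arbitrarily weak hierarchy. It replaces the divergence proposed in Ref.~\cite{Source} by a theorem with the maximal rate, and it shows that the current is not monotone.

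\section{Model}

We use the map of Ref.~\cite{Source},
\begin{equation}
T_F(x)=2x+F+G(x),\qquad G(x)=\sum_{k\ge0}\epsilon^k g(2^kx \bmod 1),\qquad
g=-\alpha\one_{[1/2,3/4)}+\beta\one_{[3/4,1)} .
\end{equation}
The reduced map is $\tilde T_F=T_F \bmod 1$. As usual in deterministic transport, the rule on $[0,1)$ is repeated in every unit cell, so a particle on the line moves by
\begin{equation}
x_{n+1}=x_n+v_F(x_n \bmod 1),\qquad v_F(x)=x+F+G(x).
\end{equation}
Throughout,
\begin{equation}
0<\epsilon<\tfrac14,\qquad d=\frac{\ln2}{\ln(1/\epsilon)}<\tfrac12,\qquad 0<\alpha,\beta\le\eta ,
\end{equation}
with $\eta$ small. Functions on the circle are regarded as periodic functions on the line, and $|Y|$ is the Lebesgue measure of $Y$. Constants $C$ may depend on $\epsilon$ and on auxiliary exponents and tolerances. They never depend on $\eta,\alpha,\beta$, the bias, or the level $m$ introduced below.

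Write $G=-\alpha A+\beta B$ and $S=A+B$. Then $S(x)$ is the sum of $\epsilon^{i-1}$ over the positions $i$ where $x$ has binary digit $1$. Hence $S$ is increasing on $[0,1)$, and
\begin{equation}
|S(x)-S(x')|\ge\tfrac23\epsilon^{i-1}\quad\text{if $x,x'$ first differ in digit $i$.}
\label{eq:S}
\end{equation}

\subsection{Uniform expansion and jumps}

Since $2\epsilon<1$, $G$ is a right-continuous pure jump function of bounded variation. Thus $T_F'=2$ almost everywhere. Also $|G|\le2\eta$, and $|G(x)|\le C\eta x^{1/d}$ on $[0,1)$.

Let $Z_0=\mathbb Z$. For $M\ge1$ let $Z_M$ be the set of odd multiples of $2^{-M}$, the points of \emph{level} $M$. Put $2h_M=\epsilon^{M-1}[\alpha+\epsilon\beta/(1-\epsilon)]$. The jump $\Delta(z)=G(z+)-G(z-)$ at a dyadic point $z\in[0,1)$ of level $M$ is
\begin{equation}
\Delta(z)=\begin{cases}
-\beta/(1-\epsilon), & z=0,\\
-2h_M, & 2^Mz\equiv1 \pmod 4,\\
(\alpha+\beta)\epsilon^{M-2}-2h_M>0, & 2^Mz\equiv3\pmod 4 .
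\end{cases}
\end{equation}
We call points of the second kind, and their integer translates, \emph{folds}. In all cases $|\Delta(z)|\le C\eta\epsilon^M$. A bar denotes the mean of the one-sided limits, as in $\bar G(z)$.

An open interval $I$ of length $\ell\le1$ contains a unique dyadic point $z$ of lowest level, its \emph{pivot}. Its other dyadic points have levels $M$ with $2^{-M}<\ell$, and at most $2^{M+1}\ell$ of them have level $M$. Therefore
\begin{equation}
\sum_{z'\in I,\ z'\ne z}|\Delta(z')|^r\le C\eta^r\ell^{r/d},\qquad d<r\le1 .
\label{eq:small}
\end{equation}

Let $\K\varphi=\varphi\circ\tilde T_F$. For bounded Borel $\varphi$ and $s<t$,
\begin{equation}
2\int_s^t\K\varphi=\int_{T_F(s+)}^{T_F(t-)}\varphi-\sum_{s<z<t}\int_{T_F(z-)}^{T_F(z+)}\varphi .
\label{eq:jump}
\end{equation}
For a truncated hierarchy this is a change of variables. Dominated convergence extends it to $G$ when $\varphi$ is continuous. Both sides are integrals against finite measures, so it holds for all bounded Borel $\varphi$. In particular, preimages of null sets are null.

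For $d<r<1$ we measure observables by
\begin{equation}
\|\varphi\|_r=\sup_{|I|\le1}|I|^{-r}\Bigl|\int_I\varphi\Bigr| ,
\end{equation}
where $I$ ranges over intervals. This norm is dual to an atomic Besov norm of the kind used in Ref.~\cite{AS}. Note that $\|\one_Y\|_r\le|Y|^{1-r}$. If $\psi$ has zero mean, then $|\int_I\psi|\le\|\psi\|_r|I|^r$ for intervals of any length.

For $I=(z-\ell_-,z+\ell_+)$ with pivot $z$ and length $\ell$, define its \emph{children}
\begin{equation}
I^-=\bigl(T_F(z-)-2\ell_-,\,T_F(z-)\bigr),\qquad I^+=\bigl(T_F(z+),\,T_F(z+)+2\ell_+\bigr).
\end{equation}
Apply Eqs.~\eqref{eq:jump} and \eqref{eq:small} on each side of $z$, and then on a full period. For $\psi$ of zero mean this gives
\begin{equation}
\Bigl|\int_I\K\psi-\frac12\int_{I^-}\psi-\frac12\int_{I^+}\psi\Bigr|\le C\eta^r\ell^{r/d}\|\psi\|_r,
\qquad \Bigl|\int_0^1\K\psi\Bigr|\le C\eta^r\|\psi\|_r .
\label{eq:step}
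\end{equation}
Since $\K1=1$, it follows that $\|\K\varphi\|_r\le C\|\varphi\|_r$ for every bounded $\varphi$.

\section{Deterministic Chaos Without Continuous Response}

We say that the current is \emph{well defined} at $F$ if $\tilde T_F$ has exactly one invariant probability density $\rho_F$ and, for Lebesgue almost every $x_0$,
\begin{equation}
J(F)=\lim_{n\to\infty}\frac{x_n-x_0}{n}=\int_0^1v_F\,\rho_F .
\end{equation}
Without the hierarchy, $J(F)=F+1/2$. Because of this offset, the mobility at a reference bias $F_*$ must be defined by
\begin{equation}
\mu(F)=\frac{J(F)-J(F_*)}{F-F_*}.
\end{equation}

\textbf{Theorem (discontinuity of the current).} \emph{Let $0<\epsilon<1/4$, $0<\kappa<1-2d$ and $0<p<1/10$. For every sufficiently small $\eta$, the following holds for all $(\alpha,\beta)\in(0,\eta]^2$ outside a set of area at most $p\eta^2$. There is a set $\mathcal F\subset[-2\eta^2,0]$ of positive Lebesgue measure, containing $0$, such that for every $F_*\in\mathcal F$:}
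\begin{enumerate}
\item[(i)] \emph{The current is well defined at $F_*$, and $|J(F_*)-1/2|\le p$.}
\item[(ii)] \emph{For infinitely many $m$ there are an interval $U_m$ of length at most $\epsilon^m$ and a positive-measure set $W_m$ of negative biases within $2^{3-m}$ of $F_*$, such that the current is well defined at every $F\in W_m$ and}
\begin{equation}
\int_{U_m}\rho_F\ge1-\epsilon^{\kappa m},\qquad |J(F)|\le\epsilon^{\kappa m}.
\label{eq:main}
\end{equation}
\end{enumerate}

Consequently $J$ is discontinuous at every point of $\mathcal F$, and no modification on a null set of biases removes the discontinuity. For large $m$,
\begin{equation}
|\mu(F)|\ge\frac1{3|F-F_*|},\qquad F\in W_m .
\end{equation}
Since $J$ is bounded near $F_*$, this rate is optimal.

The mechanism is as follows. At a suitable bias, a fold with jump $-2h$ maps a surrounding interval of length $2h$ twice over itself, up to an error of order $h^{1/d}$ from the finer jumps. One then expects an escape probability of order $h^{1/d-1}$ per step, against a capture probability of order $h$. Capture dominates when $d<1/2$. To turn this into a proof, we exclude competing traps and show that the remaining fluctuations decay. We must also show that orbits reach the trap, which is not automatic because the upward jumps leave gaps in the images of the branches.

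It suffices to obtain an exceptional area $C_0p\eta^2$, where $C_0$ denotes constants depending only on $\epsilon$. We therefore restrict $(\alpha,\beta)$ to $[p\eta,\eta]^2$ and write $\Prob$ for normalized area on this square. In what follows $\eta$ is small, and $m$ is large depending on $\eta$.

\subsection{Regular and resonant biases}

Call $y\in[0,\eta^2)$ \emph{admissible} if $\dist(y,Z_M)\ge2^{-M}/(4M^2)$ for all $M\ge1$. The point $0$ is admissible. A level with $2^{-M}\ge2\eta^2$ excludes no $y$, and any other level excludes a fraction $O(M^{-2})$. So most $y$ are admissible. The \emph{regular bias} attached to an admissible $y$ is
\begin{equation}
F_*=-y-G(y)\in[-2\eta^2,0].
\end{equation}

Let $c$ be the fold of level $m$ whose binary digits are the first $m-2$ digits of $y$ followed by $01$. Put
\begin{equation}
h=h_m,\qquad U=(c-h,c+h),\qquad h_*=\tfrac12p\eta\epsilon^{m-1}\le h,\qquad \zeta_m=\eta h_*^{1/d}.
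\end{equation}
The \emph{resonant biases} are
\begin{equation}
F=-c-\bar G(c)+\zeta,\qquad|\zeta|\le\zeta_m .
\end{equation}
They lie in $[-3\eta^2,0)$ and within $2^{3-m}$ of $F_*$. At such a bias $T_F(c\pm)=c\mp h+\zeta$. The pivot of $U$ is $c$, and both children of $U$ equal $U+\zeta$.

We use only \emph{admissible} $\zeta$, meaning that $\dist(c-\zeta,Z_M)\ge2^{-M}/(32M^2)$ for all $M\ge1$ with $M\ne m$. For $M\le m-2$ we have $\dist(c,Z_M)\ge\frac14\dist(y,Z_M)$. For the other $M\neq m$ we have $\dist(c,Z_M)\ge2^{-M-1}$. Hence only levels with $2^{-M}<2\zeta_m$ exclude any $\zeta$, and together they exclude a fraction $O(1/m)$.

In both cases $F=-o-G_*$, where $(o,G_*)$ is $(y,G(y))$ or $(c-\zeta,\bar G(c))$. The number $o$ does not depend on $(\alpha,\beta)$, and $G_*$ is linear in $(\alpha,\beta)$. We impose three conditions.
\begin{enumerate}
\item[(N1)] For all $M\ge0$ and all $z$ of level at most $M$, $\dist(\Delta(z),2^{-M}\mathbb Z\setminus\{0\})>\sqrt\eta\,\epsilon^M$.
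\item[(N2)] For all $M\ge1$, $z\in Z_M$ and $w\in o+Z_M$, $|\bar G(z)-G_*-w|>\eta\epsilon^{M-1}$. In the resonant case, $w=-\zeta$ is exempt when $M=m$.
\item[(N3)] In the resonant case, $|G(z)-G(c)|>p\eta\epsilon^m$ for every other fold $z\in Z_m\cap[0,1)$.
\end{enumerate}

\textbf{Proposition 1 (parameter exclusion).} \emph{For fixed admissible $y$, and fixed $m$ and admissible $\zeta$ in the resonant case, conditions (N1)--(N3) hold with probability at least $1-C_0p$.}

\emph{Proof.} Let $\xi=\xi_1\alpha+\xi_2\beta$ and $H=\eta\max(|\xi_1|,|\xi_2|)$. Then $\Prob(|\xi-w|\le t)\le4t/H$ for every $w$. Suppose that $0\notin\mathcal W$ and that $\mathcal W\cup\{0\}$ is $D$-separated. If $t\le D/2$, only points $w\in\mathcal W$ with $|w|\le4H$ can be within $t$ of $\xi$, and there are at most $8H/D$ of them. So for all $t$,
\begin{equation}
\Prob\bigl(\dist(\xi,\mathcal W)\le t\bigr)\le32\,t/D .
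\end{equation}
The jumps of level at most $M$ take at most $2M+1$ values. Hence (N1) fails with probability at most $C\sqrt\eta\sum_M(2M+1)(2\epsilon)^M$. For (N2) we take $D=2^{-M}/(32M^2)$ and sum over at most $2^M$ points $z$. The failure probability is at most $C\eta\sum_MM^2(4\epsilon)^M$. Both series converge.

At most $2^{m-i}$ folds of level $m$ first differ from $c$ in digit $i$. By Eq.~\eqref{eq:S}, the form $G(z)-G(c)$ then has a coefficient of modulus at least $\epsilon^{i-1}/3$. So (N3) fails with probability at most $12p\sum_{i\le m}(2\epsilon)^{m-i}\le24p$. \done

\subsection{Decay of fluctuations}

In the regular case put $U=\emptyset$. Let $\Pi\varphi$ be obtained by averaging $\varphi$ separately over $U$ and over its complement $U^c$ in the circle. Let $R=(1-\Pi)\K$.

Suppose that $\Pi\psi=0$, and write $\Pi\K\psi=a\one_{U^c}+b\one_U$. In the resonant case $|\int_{U+\zeta}\psi|\le2|\zeta|^r\|\psi\|_r$. Thus Eq.~\eqref{eq:step} gives
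\begin{equation}
|a|\le C\eta^r\|\psi\|_r,\qquad |b|\le C\eta^rh^{r/d-1}\|\psi\|_r .
\label{eq:ab}
\end{equation}

\textbf{Proposition 2 (uniform contraction).} \emph{Fix $r\in(d,1)$. There are $C$ and $\theta<1$, independent of $\eta$ and $m$, such that (N1)--(N3) imply $\|R^n\psi\|_r\le C\theta^n\|\psi\|_r$ whenever $\Pi\psi=0$.}

\emph{Proof.} By Eqs.~\eqref{eq:step} and \eqref{eq:ab},
\begin{equation}
\Bigl|\int_IR\psi-\frac12\int_{I^-}\psi-\frac12\int_{I^+}\psi\Bigr|\le C\eta^r\ell^r\|\psi\|_r .
\label{eq:R}
\end{equation}
We can estimate the two children separately, or join them across the jump at the pivot $z$. This gives
\begin{equation}
\frac{|\int_IR\psi|}{\ell^r\|\psi\|_r}\le
\min\Bigl\{\frac{(2\ell_-)^r+(2\ell_+)^r}{2\ell^r},\ 2^{r-1}+\frac{|\Delta(z)|^r}{\ell^r}\Bigr\}+C\eta^r .
\label{eq:min}
\end{equation}
By concavity, $\|R\psi\|_r\le(1+C\eta^r)\|\psi\|_r$.

Define $\gamma_0$ by $\gamma_0^r=(1-2^{r-1})/2$, and let $\gamma>0$ be small in terms of $\epsilon,r,p$. Call $I$ \emph{critical} if $|\ell_+-\ell_-|\le\gamma\ell$ and $|\Delta(z)|\ge\gamma_0\ell$. A critical interval has length at most $C\eta$. For a noncritical interval, the minimum in Eq.~\eqref{eq:min} is at most $1-\gamma'$, where $\gamma'=\gamma'(\gamma,r)>0$.

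Consider the five intervals $I$, $I^\pm$ and $(I^+)^\pm$. Suppose that one of them is noncritical, and take one in the earliest such generation. Each child of a critical interval has weight $|I^\pm|^r/(2\ell^r)\ge1/4$ in Eq.~\eqref{eq:R}, and the two weights sum to at most $1$. Iterating Eq.~\eqref{eq:R} gives
\begin{equation}
\Bigl|\int_IR^3\psi\Bigr|\le\Bigl(1-\frac{\gamma'}{16}+C\eta^r\Bigr)\ell^r\|\psi\|_r .
\label{eq:three}
\end{equation}

It remains to treat the case where all five are critical. The pivots of $I^\pm$ then satisfy
\begin{equation}
z^\pm=T_F(z\pm)\pm\ell/2+O(\gamma\ell),\qquad z^+-z^-=\Delta(z)+\ell+O(\gamma\ell).
\end{equation}
Let $M$ be the largest level among $z,z^+,z^-$. Criticality gives $\ell\le C\eta\epsilon^M$, and $z^+-z^-\in2^{-M}\mathbb Z$. So (N1) forces $z^+=z^-$. Calling this point $z'$, we get
\begin{equation}
\Delta(z)=-\ell+O(\gamma\ell),\qquad z'=2z+F+\bar G(z)+O(\gamma\ell).
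\label{eq:chain}
\end{equation}

The point $z$ is not an integer. Otherwise we may take $z=0$. Then $\bar G(0)=\ell/2+O(\gamma\ell)$ and $\ell\ge p\eta/2\gg|F|$, so $0<z'<\ell$. This gives $|\Delta(z')|\le C\eta\ell^{1/d}$, which contradicts the criticality of $I^+$. Hence $z$ is a fold.

The same argument applied to $I^+$ shows that $z'$ is a fold with $\Delta(z')=-\ell+O(\gamma\ell)$. Jumps at folds of different levels differ by a factor greater than $4$. So $z$ and $z'$ have the same level $M$, and $z'-2z\in Z_M$. Equation~\eqref{eq:chain} now reads
\begin{equation}
\bar G(z)-G_*-w=O(\gamma h_M),\qquad w=o+z'-2z\in o+Z_M .
\end{equation}
By (N2), this is possible only in the resonant case, with $M=m$ and $w=-\zeta$. Then $|G(z)-G(c)|=O(\gamma h)+|\zeta|$, and (N3) gives $z=c$ modulo $1$.

The endpoints of $I$ are therefore within $O(\gamma h)$ of those of $U$. Since $\int_UR^3\psi=0$, we obtain $|\int_IR^3\psi|\le C\gamma^r\ell^r\|\psi\|_r$, with $C$ independent of $\gamma$. So Eq.~\eqref{eq:three} holds in this case too. For small $\eta$ we conclude that $\|R^3\psi\|_r\le(1-\gamma'/32)\|\psi\|_r$. \done

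\subsection{Access to the trap}

In the resonant case, the entrance and exit sets of the trap are
\begin{equation}
E=U^c\cap\tilde T_F^{-1}U,\qquad E'=U\cap\tilde T_F^{-1}U^c .
\end{equation}

\textbf{Proposition 3 (lower bound on capture).} \emph{Fix $\varrho\in(0,1)$. For fixed $y,m,\zeta$, with probability at least $1-2p$,}
\begin{equation}
|\tilde T_F^{-n}E|\ge C^{-1}h\varrho^n\qquad\text{\emph{for all} } n\ge C .
\label{eq:feed}
\end{equation}

\emph{Proof.} We construct a nearly binary tree of preimages that avoids the jumps. Choose $\nu\in(0,1)$ with $2(2\epsilon)^\nu<1$. Then choose $\delta\in(0,1/4)$ so small that $\lambda_\pm=2\pm\delta$ satisfy
\begin{equation}
\lambda_-/\lambda_+\ge\varrho,\qquad\lambda_->2^\nu,\qquad 2\lambda_+(2\epsilon)^\nu<\lambda_- .
\label{eq:lambda}
\end{equation}

\emph{Step 1: a Lipschitz substitute.} For a large constant $\Lambda$, remove the intervals $(z-\Lambda\eta,z+\Lambda\eta)$ with $z\in Z_0$, and the intervals $(z-\Lambda\eta\epsilon^M,z)$ with $z\in Z_M$, $M\ge1$. We call them \emph{bad intervals} of the corresponding level. The remaining closed set $\D$ does not depend on $(\alpha,\beta)$ and is disjoint from $U$. Put $k_1=\lfloor\frac12\log_2(1/\eta)\rfloor$. Points of level $1,\dots,k_1$ belong to $\D$, because their distance to any other point of level $M$ is at least $\min(\sqrt\eta,2^{-M})$.

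Let $x<x'$ lie in $\D$, and let $M$ be the lowest level in $(x,x']$. Then $x'-x\ge\Lambda\eta\epsilon^M$, while summing the jumps shows that $A$ and $B$ change by at most $C\epsilon^M$, with $C$ independent of $\Lambda$. Extend $A$ and $B$ from $\D$ by linear interpolation, and use hats for the resulting functions. We can fix $\Lambda$ so that $\hat G$ is $\delta$-Lipschitz. Then $\hat T(x)=2x+F+\hat G(x)$ has slopes in $[\lambda_-,\lambda_+]$ and agrees with $T_F$ on $\D$.

Fix a root $u_0\in(c-h_*,c+h_*)\subset U$. For a binary word $\omega_1\omega_2\dots$ with $\omega_1=1$, put
\begin{equation}
u_k=\hat T^{-1}(u_{k-1}+\omega_k).
\end{equation}
By induction, $u_k$ is within $3\eta$ of the point $0.\omega_k\dots\omega_1\in Z_k$. Call a word of length $k$ \emph{good} if $u_1,\dots,u_k\in\D$. Good words give true backward orbits of $\tilde T_F$.

For the word $100\dots0$ and $k\le k_1$ we have $u_k>2^{-k}$. This follows by induction from $\hat T(2^{-k})=2^{1-k}+F-\alpha\epsilon^{k-1}<2^{1-k}$. In particular $u_1\in(1/2,3/4)$ for every word.

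\emph{Step 2: dependence on the parameters.} Move along a line $(\alpha,\beta)=(\alpha_0-\tau,\beta_0+\tau)$. Then $\partial_\tau\hat T=\hat S-\bar S(c)$. This is nonnegative, because $S$ is increasing and $\D\cap[0,1)$ lies to the right of $c$. On $[1/2,3/4]$ it is at least $1/2$. Induction on $k$ gives
\begin{equation}
u_k(\tau)-u_k(\tau')\ge\tfrac12\lambda_+^{-k}(\tau'-\tau),\qquad\tau<\tau' .
\end{equation}
Thus, for each word and each $M\ge1$,
\begin{equation}
\Prob(u_k\text{ lies in a bad interval of level }M)\le C\lambda_+^k(2\epsilon)^M .
\label{eq:trans}
\end{equation}

From now on we consider only words beginning with the block $10\dots0$ of a fixed length $k_0$. Let $H_k$ count those of length $k$ for which $u_k$ lies in a bad interval of level greater than $\nu k$. By Eq.~\eqref{eq:trans}, the expectation of $\lambda_-^{k_0-k}H_k$ is at most $C[2\lambda_+(2\epsilon)^\nu/\lambda_-]^k$, with $C$ independent of $k_0$. By Eq.~\eqref{eq:lambda} and Markov's inequality, we can fix $k_0$ so that, with probability at least $1-p/2$,
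\begin{equation}
H_k\le\tfrac{\delta}{4}\lambda_-^{k-k_0}\qquad\text{for all }k>k_0 .
\label{eq:H}
\end{equation}
Take $\eta$ so small that $k_1>k_0$. Along the initial block $u_k\in(2^{-k},2^{-k}+3\eta]$, so these points avoid the bad intervals of level at most $k_1$. By Eq.~\eqref{eq:trans}, they also avoid all higher levels with probability at least $1-p/2$, if $\eta$ is small.

\emph{Step 3: counting.} Assume both events, and let $N_k$ be the number of good words of length $k$. Thus $N_{k_0}=1$. We prove $N_k\ge\lambda_-N_{k-1}$ for $k>k_0$, by an induction of the kind used in Ref.~\cite{Rosenfeld}. We have
\begin{equation}
N_k\ge2N_{k-1}-H_k-L_k ,
\end{equation}
where $L_k$ counts the one-letter extensions of good words for which $u_k$ lies in a bad interval of level at most $\nu k$. The induction hypothesis and Eq.~\eqref{eq:H} give $H_k\le\delta N_{k-1}/2$.

If $k\le k_1$, then $L_k=0$, since points of $Z_k$ are at distance at least $\sqrt\eta$ from all points of lower level. Let $k>k_1$ and $M\le\nu k$. Let $i_M$ be the largest integer with $2\Lambda\eta\epsilon^M\le\lambda_+^{-i_M}$, and put $i=\min(i_M,k-k_0)\ge1$. The $2^i$ descendants of a given point $u_{k-i}$ are $\lambda_+^{-i}$-separated on the circle. So each bad interval of level $M$ contains at most one of them. Level $M$ therefore contributes at most $2^MN_{k-i}\le2^M\lambda_-^{1-i}N_{k-1}$ to $L_k$. Using $\lambda_-^2\ge\lambda_+$, we find
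\begin{equation}
\frac{L_k}{N_{k-1}}\le C\sqrt\eta\sum_{M\ge0}(2\sqrt\epsilon)^M+C\,2^{\nu k}\lambda_-^{k_0-k}.
\end{equation}
For small $\eta$ this is at most $\delta/2$, uniformly in $k>k_1$. This closes the induction, and $N_k\ge\lambda_-^{k-k_0}$.

Each root thus succeeds with probability at least $1-p$. By Fubini's theorem and Markov's inequality, with probability at least $1-2p$ the successful roots have measure at least $h_*$. A good word of length $n+1$ gives a point $u_{n+1}\in\tilde T_F^{-n}E$. The inverse branches of $\hat T^{n+1}$ have disjoint images and slopes at least $\lambda_+^{-n-1}$. Hence $|\tilde T_F^{-n}E|\ge h_*\lambda_+^{-n-1}\lambda_-^{n+1-k_0}$ for $n\ge k_0$. Since $h\le Ch_*$, Eq.~\eqref{eq:feed} follows. \done

\subsection{Invariant density and current}

We now balance capture against escape, as is done for metastable maps \cite{GHW,BalKom}. Choose $r\in(d,1/2)$ with $1-2r>\kappa$, and put
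\begin{equation}
\sigma=2-2r>1,\qquad\kappa'=(\sigma-1-\kappa)/2>0 .
\end{equation}
Let $\theta$ be valid in Proposition 2 for both exponents $r$ and $2d$. We apply Proposition 3 with $\varrho=\theta^{\kappa'/\sigma}$.

\textbf{Proposition 4 (localization).} \emph{Assume (N1)--(N3). At a regular bias the current is well defined, and $|\int\varphi\rho_F-\int\varphi|\le C\eta^r\|\varphi\|_r$ for all bounded $\varphi$. At a resonant bias satisfying Eq.~\eqref{eq:feed}, the current is well defined and $\int_{U^c}\rho_F\le Ch^{\kappa+\kappa'}$.}

\emph{Proof.} Let $\varphi$ be bounded and $\psi=\varphi-\Pi\varphi$, so that $\|\psi\|_r\le C\|\varphi\|_r$. Since $\K=R+\Pi\K$,
\begin{equation}
\K^n\varphi=R^n\psi+\sum_{i=0}^n\K^{n-i}\bigl(a_i\one_{U^c}+b_i\one_U\bigr).
\label{eq:exp}
\end{equation}
The bracket is $\Pi\varphi$ for $i=0$ and $\Pi\K R^{i-1}\psi$ for $i\ge1$. In the regular case we set $b_i=0$. By Eq.~\eqref{eq:ab} and Proposition 2,
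\begin{equation}
|a_i|\le C\eta^r\theta^i\|\varphi\|_r,\qquad|b_i|\le C\eta^rh^{r/d-1}\theta^i\|\varphi\|_r\qquad(i\ge1),
\label{eq:coef}
\end{equation}
and likewise with $2d$ in place of $r$. Write $a(\varphi)=\sum_ia_i$ and $b(\varphi)=\sum_ib_i$.

Equation~\eqref{eq:exp} shows that $R^n\psi$ is uniformly bounded. Its integrals over intervals tend to zero, so $\int fR^n\psi\to0$ for every $f\in L^1$. Let $f$ be a probability density and $q_n=\int f\,\K^n\one_{U^c}$. Take a subsequence along which the Ces\`aro means of $q_n$ tend to some $q$. Along it, the Ces\`aro means of $\int f\,\K^n\varphi$ tend to
\begin{equation}
q\,a(\varphi)+(1-q)\,b(\varphi).
\label{eq:limit}
\end{equation}
This functional is positive, normalized and invariant. On $\one_Y$ it tends to zero with $|Y|$, by Eq.~\eqref{eq:coef}. It is therefore given by an invariant density, which assigns mass $q$ to $U^c$.

It suffices to show that $q$ depends neither on $f$ nor on the subsequence. The Ces\`aro means then converge to one density $\rho_F$ for every $f$, so $\rho_F$ is unique and hence ergodic. The set $Y$ of points whose time average of $v_F$ equals $\int v_F\rho_F$ is invariant and has full $\rho_F$-measure. Taking $f=1$ and $\varphi=\one_Y$ gives $|Y|=1$, so the current is well defined.

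In the regular case $q=1$ and $a_0=\int\varphi$, and the assertion follows from Eq.~\eqref{eq:coef}.

Consider the resonant case. Since $0\le\one_E\le\K\one_U$, we have $\|\one_E\|_r\le Ch^{1-r}$ and $\|\one_E\|_{2d}\le Ch^{1-2d}$. Also $b_0(\one_E)=0$. Use the exponent $r$ for $a_i$ and the exponent $2d$ for $b_i$. For all $i\ge0$,
\begin{equation}
|a_i(\one_E)|\le C\theta^ih^{\sigma/2},\qquad|b_i(\one_E)|\le C\theta^ih^{2-2d}\le C\theta^ih^\sigma .
\label{eq:in}
\end{equation}
By Eq.~\eqref{eq:small}, $T_F$ is within $Ch^{1/d}$ on $U$ of the two-branch map of slope $2$ from $U$ onto itself. Hence $|E'|\le Ch^{1/d}$. We have $a_0(\one_{E'})=0$ and $b_0(\one_{E'})\le Ch^{1/d-1}$. Both $(1-r)/d$ and $1/d-1$ exceed $\sigma$, so
\begin{equation}
|a_i(\one_{E'})|+|b_i(\one_{E'})|\le C\theta^ih^\sigma\qquad(i\ge0).
\label{eq:out}
\end{equation}

Put $\Gamma=a(\one_E)$. To bound $\Gamma$ from below, take $f=1$, for which $\int R^n\psi=0$. The identity $\K\one_{U^c}-\one_{U^c}=\one_{E'}-\one_E$ and Eqs.~\eqref{eq:exp}, \eqref{eq:in} and \eqref{eq:out} give $|q_{n+1}-q_n|\le Ch^{\sigma/2}$. Consequently
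\begin{equation}
|\tilde T_F^{-n}E|=\sum_{i=0}^na_i(\one_E)\,q_{n-i}+O(h^\sigma)=\Gamma q_n+O(h^\sigma+\theta^n).
\end{equation}
Let $n$ be the least integer with $\theta^n\le h^\sigma$. By Eq.~\eqref{eq:feed} and the choice of $\varrho$, the left side is at least $C^{-1}h^{1+\kappa'}$. Since $1+\kappa'<\sigma$ and $0\le q_n\le1$, for large $m$ we obtain
\begin{equation}
\Gamma\ge C^{-1}h^{1+\kappa'} .
\end{equation}

Return to a general $f$. The invariant functional \eqref{eq:limit} vanishes on $\one_E-\one_{E'}$. By Eqs.~\eqref{eq:in} and \eqref{eq:out}, this is a linear equation for $q$ of the form
\begin{equation}
q\,[\Gamma+O(h^\sigma)]=O(h^\sigma),
\end{equation}
whose coefficients do not depend on $f$. It determines $q$ uniquely, and $q\le Ch^{\sigma-1-\kappa'}=Ch^{\kappa+\kappa'}$. \done

\emph{Proof of the Theorem.} Fix an admissible $y$. With probability at least $1-C_0p$, its regular bias satisfies (N1) and (N2). Proposition 4 then gives $J(F_*)=1/2+O(\eta^r)$, which is (i).

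For each large $m$, apply Propositions 1 and 3 to every admissible $\zeta$. By Fubini's theorem and Markov's inequality, with probability at least $1-C_0p$, at least half of these $\zeta$ satisfy (N1)--(N3) and Eq.~\eqref{eq:feed}. By the reverse Fatou lemma, this happens for infinitely many $m$ with probability at least $1-C_0p$. Let $W_m$ be the set of the corresponding biases, and let $U_m=U$.

On $U$ we have $|v_F|\le Ch$, and $|v_F|\le2$ everywhere. Since $2h\le\epsilon^m$, Proposition 4 gives $\int_{U^c}\rho_F+|J(F)|\le C\epsilon^{(\kappa+\kappa')m}$. For large $m$ this implies Eq.~\eqref{eq:main}, which is (ii).

Thus each admissible $y$ satisfies (i) and (ii) with probability at least $1-C_0p$. We apply this to $y=0$, for which $F_*=0$. Averaging over $y$ also shows that, with probability at least $1-C_0p$, the successful $y$ form a set of positive measure. The map $y\mapsto-y-G(y)$ has derivative $-1$ almost everywhere, so it is bi-Lipschitz on a compact subset of successful $y$ of positive measure. The image of that subset, together with $0$, is the required set $\mathcal F$. \done

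\section{Discussion}

The discontinuity is caused by localization. Along the resonant biases the invariant measures converge to a point mass at the fixed point $y$, while the slope remains $2$ almost everywhere. Each trap is a discontinuous analogue of the one in Keller's W-map. The new feature is that such traps occur at every level of the hierarchy and accumulate at a positive-measure set of biases. No turning point has to be placed on a periodic orbit.

The Theorem also corrects the picture given in Ref.~\cite{Source}. Take $F_*\in\mathcal F$ with $F_*<0$. The current is near $1/2$ at $F_*$ and at $0$, and near $0$ at resonant biases between them. It is therefore not monotone.

The series for the current in Ref.~\cite{Source} retains only $F+\int G\rho_F$ and omits $\int x\rho_F$. Our conclusion at zero bias does not depend on this choice. By Proposition 4, that quantity equals $(\beta-\alpha)/[4(1-\epsilon)]+O(\eta^{1+r})$ at $F=0$. It tends to $0$ along the sets $W_m$ for $F_*=0$. So it is also discontinuous, unless $|\alpha-\beta|=O(\eta^{1+r})$.

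Traps are present at finite depth as well, without any smallness assumption. Truncate the hierarchy to $k\le L$, suppose that $\alpha(2\epsilon)^L<1/2$, and put $c=2^{-L-1}$ and $h=\alpha\epsilon^L/2$. The truncated $G$ equals $0$ on $[0,c)$ and $-2h$ on $[c,3c/2)$. At $F=h-c$, the interval $[c-h,c+h)$ is therefore mapped exactly twice onto itself. Its uniform density is invariant and carries no current. This includes the values $\alpha=0.3$, $\beta=0.6$, $\epsilon=0.4$ simulated in Ref.~\cite{Source}, although we do not prove that this density is unique there.

The Theorem itself requires $\epsilon<1/4$ and small amplitudes, so it does not cover those values at infinite depth. Its resonances lie at negative bias and are very narrow. The comparison of the rates $h^{1/d-1}$ and $h$ suggests that $\epsilon=1/4$ is the true threshold for localization by a single fold. We have not proved this, and the regularity of the current for $\epsilon\ge1/4$ remains open.

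\section{Conclusion}

We have proved that, for every $\epsilon<1/4$ and most small amplitudes, the current of the hierarchical doubling map is discontinuous at zero bias and on a set of biases of positive measure. The discontinuity has size close to $1/2$ or larger, however weak the hierarchy, and the mobility diverges at the maximal rate. A uniform slope and a unique invariant density are thus not enough to make the current depend continuously on the force.

\end{document}
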